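\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{The Sharp Constant for Complete Minors Forced by Kempe Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $t$ vertices of a properly colored graph have distinct colors, and that every two of them lie on a common Kempe chain. Such a configuration is known as a $K_t$-scheme.
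How large a complete minor must it contain?
A construction of Reed (1993) shows that the answer is at most $(2/3+o(1))t$.
We prove that it is $t/2+O(t/\log t)$.
The main ingredient is a random scheme in which a branch set is of little use unless it contains nearly all of a color class, while connecting a color class doubles its size.
The matching lower bound comes from bipartite schemes, and we prove it using the matroid partition theorem.
We finish by showing that the same threshold $t/2$ applies to minors that are typical graphs, and to almost-embeddings of $K_t$ in graphs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

\subsection{Background}
\label{subsec:background}

A Kempe chain in a properly colored graph is a component of the subgraph induced by two color classes. Recoloring arguments often produce vertices $r_1,\dots,r_t$ of distinct colors, any two of which lie on a common Kempe chain. The resulting system of two-colored paths resembles a subdivision of~$K_t$, except that paths with a common end are allowed to meet. K\"undgen, Pelsmajer and Ramamurthi~\cite{KPR} call it a \emph{$K_t$-scheme}, and they raised the problem of whether it can be untangled into a $K_t$ minor. This is known to be impossible for large~$t$, so the problem becomes quantitative. We write
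\[
f(t)=\min\{\,h(G)\mid \text{$G$ contains a $K_t$-scheme}\,\}
\]
where $h(G)$ is the order of the largest complete minor of~$G$.

In this paper we determine $f(t)$ asymptotically. Our main result (Theorems \ref{thm:upper} and~\ref{thm:main}) is that
\[
\Big\lfloor \frac t2 \Big\rfloor+1
\;\leq\; f(t) \;<\;
\frac t2+\frac{130\,t}{\log_2 t}
\]
for all sufficiently large~$t$.

The principal contribution is the upper bound. To our knowledge the best previous bound was $(2/3+o(1))t$. The lower bound is a statement about bipartite schemes, of a kind that appears in work of Biswal, Lee and Rao~\cite{BLR}. We give an independent proof of it, in rooted form, so that both inequalities can be checked here.

\subsubsection*{Outline of the paper.}
The rest of section~\ref{sec:introduction} describes earlier work and the example behind our construction. Section~\ref{sec:tools} collects what we need about minors and matroids, and section~\ref{sec:schemes} defines schemes. In section~\ref{sec:random} we construct the random scheme and prove the upper bound. In section~\ref{sec:bipartite} we prove the lower bound. Section~\ref{sec:consequences} gives two consequences and discusses a related question that our method leaves open.

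\subsection{Brief history of Kempe chains and minors}
\label{subsec:history}

In 1981, Las Vergnas and Meyniel~\cite{LVM} introduced the notion of a \emph{quasi-$K_t$-minor}: a family of $t$ disjoint non-empty vertex sets such that the union of any two is connected. They conjectured that every graph with a quasi-$K_t$-minor has a $K_t$ minor. Choosing one vertex from each set gives a $K_t$-scheme, so $f(t)=t$ would imply their conjecture. Duchet and Meyniel studied slightly more permissive path systems (section~\ref{subsec:duchet}) and conjectured that every $t$-chromatic graph contains one for~$K_t$; see the account in~\cite{KPR}. This is a weakening of Hadwiger's conjecture, to which a counterexample has recently been announced~\cite{OpenAI}.

The conjecture of Las Vergnas and Meyniel was disproved by Reed~\cite{Reed} in 1993. His construction was found again by B\"ohme, Kostochka and Thomason~\cite{BKT} and by Bonamy, Heinrich, Legrand-Duchesne and Narboni~\cite{BHLN}. It has $t$ color classes of size two, and between any two classes it has three of the four possible edges, chosen at random. In a complete minor of this graph, all but $o(t)$ of the branch sets need at least three vertices. Since there are $2t$ vertices altogether,
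\[
f(t)\leq \big(\tfrac23+o(1)\big)\,t .
\]

Schemes for an arbitrary graph~$H$ were studied systematically in~\cite{KPR}, and later by Kriesell and Mohr~\cite{KM} in the language of Kempe chains. It is shown in~\cite{KPR} that $f(t)=t$ for $t\leq5$. Both papers show that a $K_7$-scheme need not contain a $K_7$ minor \emph{rooted} at $r_1,\dots,r_7$, but their examples do contain unrooted ones.

Similar path systems arise in the theory of multicommodity flows, as integral flows with intersection number zero. In that setting Biswal, Lee and Rao~\cite{BLR} state that such a flow yields an $H$ minor when $H$ is bipartite with minimum degree at least two. Applied to a balanced complete bipartite subgraph of~$K_t$, this gives a complete minor of order about~$t/2$. The argument discards about half of the paths. Our upper bound says that, to first order, those paths are of no help.

\subsection{Motivating example}
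\label{subsec:example}

The basic example in \cite{KPR,KM} has two vertices $r_i,v_i$ of each color~$i$. The roots $r_i$ and $r_j$ are joined by the path
\[
\xymatrix{
r_i \ar@{-}[r] & v_j \ar@{-}[r] & v_i \ar@{-}[r] & r_j
}
\]
whose colors alternate. This gives no bound on $f(t)$, because $v_1,\dots,v_t$ form a complete subgraph.

Now replace each $v_i$ by a set $C_i$ of $s$ copies, and let each path choose at random which copies to use. We describe informally what happens when $s$ is fixed and $t$ is large.

There is exactly one edge between $C_i$ and~$C_j$. A set containing all of $C_i$ is therefore adjacent to a set containing all of~$C_j$. If a copy is omitted, adjacency becomes a matter of chance, and a large complete minor needs too many adjacencies to obtain them by chance. So we expect nearly every branch set to contain some $C_i$ entirely, or else to be large.

On the other hand, no two vertices of $C_i$ have a common neighbor. A connected set containing $C_i$ therefore needs at least $s$ more vertices. The graph has $(s+1)t$ vertices, so we expect no complete minor of order much more than
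\[
\frac{s+1}{2s}\,t .
\]
The fraction is $2/3$ when $s=3$, it is $5/8$ when $s=4$, and it tends to~$1/2$.

To make this into a proof we must control the branch sets that omit only a few copies, and also those that contain many roots, since every root has a neighbor of every other color. We do so in section~\ref{sec:random}, with $s$ of order $\log t$.

\section{Minors and matroid partition}
\label{sec:tools}

In this section we fix our notation for minors and extract a lemma from the matroid partition theorem. The lemma is used only for the lower bound.

Graphs are finite and simple unless they are called multigraphs. We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the logarithm to base two.

\subsection{Models and quotients}
\label{subsec:models}

A set of vertices of a graph~$G$ is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge has one end in each.

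A \emph{model} of a graph $H$ in~$G$ is a family $(S_v)_{v\in V(H)}$ of disjoint connected sets, called \emph{branch sets}, such that $S_u$ and $S_v$ are adjacent whenever $uv\in E(H)$. If a model exists then $H$ is a \emph{minor} of~$G$. The model is \emph{rooted} at vertices $(r_v)_{v\in V(H)}$ if $r_v\in S_v$ for all~$v$. The \emph{Hadwiger number} $h(G)$ is the largest $m$ such that $K_m$ is a minor of~$G$.

Let $\cP$ be a family of disjoint connected sets, not necessarily covering $V(G)$. The \emph{quotient} $G/\cP$ is the graph with vertex set~$\cP$ whose edges are the adjacent pairs. A model in $G/\cP$ lifts to a model in~$G$, by replacing each branch set with the union of its members.

We will also use Tur\'an's theorem in the following form~\cite{AS}: a graph with $N$ vertices and average degree~$d$ has an independent set of size at least $N/(d+1)$.

\subsection{The matroid partition theorem}
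\label{subsec:matroids}

Let $(M_a)_{a\in A}$ be a finite family of matroids on a common finite ground set~$X$. We write $\rk_a$ for the rank function of~$M_a$ and set
\[
\rk(Z)=\sum_{a\in A}\rk_a(Z)
\]
for $Z\subseteq X$. The parts of a partition are allowed to be empty.

\begin{theorem}[matroid partition theorem, Edmonds--Fulkerson \cite{EF}]
\label{thm:partition}
A set $Y\subseteq X$ has a partition $(Y_a)_{a\in A}$, with each $Y_a$ independent in~$M_a$, if and only if $|Z|\leq\rk(Z)$ for all $Z\subseteq Y$.
\qed
\end{theorem}

We need the following consequence.

\begin{lemma}[disjoint bases]
\label{lem:bases}
Suppose that $X\neq\emptyset$, that $\rk(\{x\})\geq1$ for every $x\in X$, and that $\rk(X)\leq|X|$. Then some non-empty $Y\subseteq X$ has a partition $(Y_a)_{a\in A}$ in which each $Y_a$ is a basis of the restriction of $M_a$ to~$Y$.
\end{lemma}

\begin{proof}
Let $Y$ be minimal among the non-empty sets with $\rk(Y)\leq|Y|$. Then $\rk(Z)\geq|Z|+1$ for every non-empty proper subset $Z$ of~$Y$.

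We claim that $\rk(Y)=|Y|$. If $|Y|=1$ this follows from the hypothesis on singletons. Otherwise take $y\in Y$ and observe that $\rk(Y)\geq\rk(Y\setminus\{y\})\geq|Y|$.

Theorem~\ref{thm:partition} now gives a partition of $Y$ into sets $Y_a$ independent in~$M_a$. We have $|Y_a|\leq\rk_a(Y)$ for each~$a$, and both sides sum to~$|Y|$. Hence equality holds for each~$a$.
\end{proof}

In our application, $M_a$ is the cycle matroid of a multigraph with edge set~$X$. A basis $Y_a$ of the restriction to~$Y$ is then a maximal forest in~$Y$, so the two ends of any edge of $Y$ lie in the same component of that forest.

\section{Schemes}
\label{sec:schemes}

A scheme can be described by paths or by a coloring. We record both descriptions, following~\cite{KPR}.

\subsection{Schemes and colorings}
\label{subsec:schemes}

Let $G$ and $H$ be graphs, with $V(H)\neq\emptyset$.

\begin{definition}[scheme]
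\label{def:scheme}
An \emph{$H$-scheme} in $G$ consists of distinct vertices $(r_v)_{v\in V(H)}$, called \emph{roots}, and a path $P_{uv}$ between $r_u$ and $r_v$ for each $uv\in E(H)$, such that:
\begin{enumerate}
\item no root is an interior vertex of any of the paths;
\item for each vertex $x$ of~$G$, the edges $e\in E(H)$ with $x\in P_e$ have a common end.
\end{enumerate}
\end{definition}

\begin{definition}[scheme coloring]
\label{def:coloring}
A \emph{scheme coloring} of $G$ by~$H$, with roots $(r_v)_{v\in V(H)}$, is a partition $(V_v)_{v\in V(H)}$ of $V(G)$ such that $r_v\in V_v$ for all~$v$, and such that $r_u,r_v$ lie in the same component of $G[V_u\cup V_v]$ for all $uv\in E(H)$. The vertices of $V_v$ are said to have \emph{color}~$v$.
\end{definition}

A scheme coloring is not required to be proper. When it is proper, the condition says that $r_u$ and $r_v$ lie on a common Kempe chain.

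\begin{proposition}
\label{prop:equivalence}
The graph $G$ has an $H$-scheme with given roots if and only if it has a scheme coloring by~$H$ with those roots.
\end{proposition}

\begin{proof}
Given a scheme, assign the color $v$ to~$r_v$. To every other vertex~$x$ assign a common end of the edges $e$ with $x\in P_e$, or any color if there are no such edges. Then $P_{uv}$ uses only the colors $u$ and~$v$.

Conversely, given a scheme coloring, choose each $P_{uv}$ inside $G[V_u\cup V_v]$. This path contains no roots other than $r_u$ and~$r_v$. If $x\in P_e$ then the color of $x$ is an end of~$e$.
\end{proof}

Contracting an edge inside a color class preserves a scheme coloring and does not increase the Hadwiger number. Thus $f(t)$ is the same whether it is defined by schemes or by Kempe chains.

\subsection{Duchet schemes}
\label{subsec:duchet}

A \emph{simple Duchet scheme} for~$H$ is defined in~\cite{KPR} by keeping condition~(1) of Definition~\ref{def:scheme} and weakening condition~(2) to:
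\begin{itemize}
\item[($2'$)] if $e,e'\in E(H)$ have no common end, then $P_e$ and $P_{e'}$ are disjoint.
\end{itemize}

\begin{remark}
\label{rem:triangle-free}
A family of edges that meet pairwise is a star or a triangle. Therefore, when $H$ is bipartite, every simple Duchet scheme for~$H$ is an $H$-scheme.
\end{remark}

\section{A random scheme}
\label{sec:random}

In this section we prove the upper bound. The graph is defined in section~\ref{subsec:construction}. In section~\ref{subsec:connected} we bound the size of a connected set from below, in terms of how nearly it contains a color class. In section~\ref{subsec:light} we show that certain `light' sets cannot be pairwise adjacent in large numbers. These two facts are combined in section~\ref{subsec:upper}.

The general plan, in which a first-moment estimate rules out cheap branch sets and a count of vertices does the rest, goes back to Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE}. It is also the plan of \cite{Reed,BKT,BHLN}.

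\subsection{The construction}
\label{subsec:construction}

Throughout section~\ref{sec:random} we assume that $t$ is sufficiently large, and we write
\[
L=\log t,
\qquad
s=\lceil L\rceil,
\qquad
n=(s+1)t,
\qquad
q=\lceil\sqrt t\,\rceil .
\]
For each $i\in[t]$ take a root $r_i$ and a set $C_i$ of $s$ further vertices. Let $V_i=\{r_i\}\cup C_i$ and let $V$ be the disjoint union of the sets~$V_i$, so that $|V|=n$.

\begin{definition}[the random scheme]
\label{def:random}
For each ordered pair $(i,j)$ of distinct elements of~$[t]$, choose a vertex $v_{ij}\in C_i$ uniformly at random. All of these choices are independent. Let $G_t$ be the graph on~$V$ whose edges are those of the paths
\[
P_{ij}:\qquad
\xymatrix{
r_i \ar@{-}[r] & v_{ji} \ar@{-}[r] & v_{ij} \ar@{-}[r] & r_j
}
\]
for $i<j$.
\end{definition}

The colors along $P_{ij}$ are $i,j,i,j$. For every outcome of the choices, $(V_i)$ is therefore a proper scheme coloring of $G_t$ by~$K_t$. The three edges of $P_{ij}$ are the only edges between $V_i$ and~$V_j$.

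\subsection{Connected sets}
\label{subsec:connected}

For a non-empty set $S\subseteq V$, we write $\rho(S)$ for the number of roots in~$S$ and define:
\begin{align*}
\supp(S)&=\{\,i\in[t]\mid S\cap V_i\neq\emptyset\,\}
\\
\delta(S)&=1-\max_{i\in[t]}\frac{|S\cap C_i|}{s}
\end{align*}
We call these the \emph{support} and the \emph{defect} of~$S$. The defect is a multiple of $1/s$ lying in $[0,1]$.

\begin{lemma}[doubling lemma]
\label{lem:doubling}
If $S$ is connected in~$G_t$, then
\[
|S|\geq 2s\,(1-\delta(S))-1 .
\]
\end{lemma}

\begin{proof}
Choose $i$ so that $k=|S\cap C_i|$ is as large as possible. We must show that $|S|\geq2k-1$. This is clear when $k\leq1$, so suppose $k\geq2$.

Each vertex of $S\cap C_i$ then has a neighbor in~$S$, and that neighbor has some color $j\neq i$. The only vertex of $C_i$ that can be adjacent to a vertex of color~$j$ is~$v_{ij}$. Hence the $k$ neighbors are distinct, and they lie outside~$C_i$. It follows that $|S|\geq2k$.
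\end{proof}

\subsection{Light sets}
\label{subsec:light}

By Lemma~\ref{lem:doubling}, a connected set can be much smaller than $2s$ only if it has positive defect. We sort such sets by their defect and by the number of roots they contain.

\begin{definition}[levels, light sets]
\label{def:light}
Let $\ell\geq1$ be an integer. A non-empty set $S\subseteq V$ has \emph{level}~$\ell$ if
\[
|S|<2s
\quad\text{and}\quad
2^{-\ell}<\delta(S)\leq2^{1-\ell}.
\]
A set of level $\ell$ is \emph{light} if $\rho(S)\leq L/(32\ell)$, and \emph{heavy} otherwise.
\end{definition}

These properties do not depend on the random choices. A positive defect is at least $1/s$, so every level that occurs satisfies
\begin{equation}
\label{eq:levels}
2^{\ell}\leq2s .
\end{equation}

\begin{proposition}
\label{prop:no-light-clique}
With probability tending to~$1$ as $t\to\infty$, the graph $G_t$ has the following property: among any $q$ light sets of the same level with pairwise disjoint supports, some two are not adjacent.
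\end{proposition}

We first treat a single pair.

\begin{lemma}
\label{lem:pair}
Let $S,T$ be light sets of the same level with disjoint supports. Then the probability that $S$ and $T$ are not adjacent is at least
\[
p=(2s)^{-8}\,t^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the common level and put $\eta=2^{-\ell}\leq1/2$. The function $y\mapsto\log(1-y)$ is concave, so on the interval $[0,1-\eta]$ it is at least $y\log\eta/(1-\eta)$. Since $\log\eta<0$ and $1/(1-\eta)\leq2$, we obtain
\begin{equation}
\label{eq:concavity}
1-y\geq\eta^{2y}
\qquad\text{for }0\leq y\leq1-\eta .
\end{equation}

For $i\in\supp(S)$ and $j\in\supp(T)$, write
\[
\alpha_i=\frac{|S\cap C_i|}{s},
\qquad
\beta_j=\frac{|T\cap C_j|}{s},
\qquad
a_i=|S\cap\{r_i\}|,
\qquad
b_j=|T\cap\{r_j\}| .
\]
Both defects exceed $\eta$, so each of $\alpha_i$, $\beta_j$, $\alpha_i\beta_j$ lies in $[0,1-\eta]$.

Note that $i\neq j$. Let $E_{ij}$ be the event that there is no edge between $S\cap V_i$ and $T\cap V_j$. Inspecting the path $P_{ij}$, we find four cases:
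\[
\begin{array}{c|l|l}
(a_i,b_j) & \text{the event } E_{ij} & \text{probability}
\\ \hline
(0,0) & v_{ij}\notin S \ \text{ or }\ v_{ji}\notin T & 1-\alpha_i\beta_j
\\
(1,0) & v_{ji}\notin T & 1-\beta_j
\\
(0,1) & v_{ij}\notin S & 1-\alpha_i
\\
(1,1) & v_{ij}\notin S \ \text{ and }\ v_{ji}\notin T & (1-\alpha_i)(1-\beta_j)
\end{array}
\]
In every case, \eqref{eq:concavity} gives
\[
\Pr(E_{ij})
\;\geq\;
(1-\alpha_i\beta_j)(1-\beta_j)^{a_i}(1-\alpha_i)^{b_j}
\;\geq\;
\eta^{\,2(\alpha_i\beta_j+a_i\beta_j+b_j\alpha_i)} .
\]

The event $E_{ij}$ depends only on $v_{ij}$ and~$v_{ji}$. Because the supports are disjoint, these events are independent as $(i,j)$ ranges over $\supp(S)\times\supp(T)$. Their intersection is the event that $S$ and $T$ are not adjacent.

From $|S|,|T|<2s$ we have $\sum_i\alpha_i<2$ and $\sum_j\beta_j<2$. Therefore
\[
\sum_{i,j}2(\alpha_i\beta_j+a_i\beta_j+b_j\alpha_i)
\;\leq\;
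8+4\rho(S)+4\rho(T)
\;\leq\;
8+\frac{L}{4\ell}.
\]
The probability that $S$ and $T$ are not adjacent is thus at least $2^{-8\ell}\,2^{-L/4}$, which is at least~$p$ by~\eqref{eq:levels}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:no-light-clique}]
Fix light sets $S_1,\dots,S_q$ of the same level with pairwise disjoint supports. Whether $S_k$ and $S_{k'}$ are adjacent depends only on the choices $v_{ij},v_{ji}$ with $i\in\supp(S_k)$ and $j\in\supp(S_{k'})$. Different pairs $\{k,k'\}$ involve disjoint collections of choices, so the corresponding events are independent. By Lemma~\ref{lem:pair}, the probability that all pairs are adjacent is at most
\[
(1-p)^{q(q-1)/2}\leq\exp\big({-p\,q(q-1)/2}\big).
\]

Every light set is the image of a map $[2s]\to V$, so there are at most $n^{2sq}$ choices for $S_1,\dots,S_q$. The probability that the property fails is therefore at most
\[
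\exp\Big(q\big(2s\ln n-p(q-1)/2\big)\Big).
\]
Here $2s\ln n=O(L^2)$, whereas $p(q-1)$ has order $t^{1/4}/L^8$. The bound tends to zero.
\end{proof}

\subsection{The upper bound}
\label{subsec:upper}

From now on, $G_t$ denotes a fixed outcome with the property in Proposition~\ref{prop:no-light-clique}. We prove slightly more than a bound on its Hadwiger number; the extra strength is used in section~\ref{subsec:typical}.

\begin{theorem}[upper bound]
\label{thm:upper}
Let $t$ be sufficiently large and let $m\geq t/2+130\,t/\log t$. Among any $m$ disjoint connected sets in~$G_t$ there are at least $t^{5/4}$ pairs that are not adjacent. In particular, $G_t$ contains a $K_t$-scheme but no $K_m$ minor.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be a family of $m$ disjoint connected sets. We show first that many of them are light.

Let $D$ be the sum of $\delta(S)$ over those $S\in\mathcal S$ that have a level. A member with no level has $|S|\geq2s$ or $\delta(S)=0$, and in both cases $|S|\geq2s-1$ by Lemma~\ref{lem:doubling}. Applying the lemma to the other members as well, and summing, we get
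\[
(s+1)t\;\geq\;\sum_{S\in\mathcal S}|S|\;\geq\;(2s-1)m-2sD .
\]
Since $s\geq L$ and $t$ is large, it follows that
\begin{align*}
D
&\geq\Big(1-\frac1{2L}\Big)\Big(\frac t2+\frac{130\,t}{L}\Big)-\frac t2-\frac{t}{2L}
\\
&=\Big(130-\frac34-\frac{65}{L}\Big)\frac tL
\;\geq\;\frac{129\,t}{L}.
\end{align*}

The members of $\mathcal S$ are disjoint and there are only $t$ roots. So at most $32\ell\,t/L$ members are heavy of level~$\ell$, and the total contribution of heavy sets to~$D$ is at most
\[
\sum_{\ell\geq1}2^{1-\ell}\cdot\frac{32\ell\,t}{L}=\frac{128\,t}{L}.
\]
The light sets therefore contribute at least $t/L$. Each defect is at most~$1$, so at least $t/L$ members of $\mathcal S$ are light. By~\eqref{eq:levels} there are at most $\log(2s)\leq L$ levels. Hence for some level, the number $N$ of light members of that level satisfies $N\geq t/L^2$.

Form an auxiliary graph~$Q$ on these $N$ sets, joining two of them if they are not adjacent in~$G_t$ or if their supports meet. By the choice of~$G_t$, the graph $Q$ has no independent set of size~$q$. Tur\'an's theorem implies that its average degree is at least $N/q-1$.

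A light set has fewer than $2s$ colors in its support, and each color class has $s+1$ vertices. So the support of a light member meets the supports of fewer than $2s^2$ other members. The number of pairs that are not adjacent in~$G_t$ is therefore at least
\[
\frac N2\Big(\frac Nq-1-2s^2\Big)
\;\geq\;
\frac{t}{2L^2}\Big(\frac{\sqrt t}{2L^2}-1-2s^2\Big)
\;\geq\;t^{5/4}
\]
when $t$ is large.
\end{proof}

\section{Bipartite schemes}
\label{sec:bipartite}

We turn to the lower bound, which rests on the following statement.

\begin{theorem}[bipartite schemes]
\label{thm:bipartite}
Let $H$ be bipartite. If $G$ contains an $H$-scheme with roots $(r_v)$, then $G$ contains a model of $H$ rooted at~$(r_v)$.
\end{theorem}

Only the unrooted conclusion is needed for Theorem~\ref{thm:main}, and we refer to section~\ref{subsec:history} for its appearance in~\cite{BLR}. The rooted conclusion is proved in~\cite{KPR} for forests, even cycles and $K_{2,3}$, among other graphs, and is left open there for bipartite graphs in general.

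Both \cite{KPR} and \cite{KM} simplify a scheme by using vertices of one color to merge vertices of another. In section~\ref{subsec:reductions} we use the same operation, with Lemma~\ref{lem:bases} deciding which color each vertex should serve.

\subsection{Reductions}
\label{subsec:reductions}

Suppose $G$ has a scheme coloring by~$H$ with roots~$(r_v)$. A \emph{reduction} is a family $\cP$ of fewer than $|V(G)|$ disjoint connected sets, together with a scheme coloring of $G/\cP$ by~$H$ in which the root of color~$v$ is a member of $\cP$ containing~$r_v$.

\begin{proposition}
\label{prop:reduction}
If $H$ is bipartite and some vertex of $G$ is not a root, then a reduction exists.
\end{proposition}

\begin{proof}
Let $A,B$ be the sides of~$H$. For each edge $ab$ of~$H$, with $a\in A$ and $b\in B$, fix a path $P_{ab}$ from $r_a$ to~$r_b$ in $G[V_a\cup V_b]$.

If some edge of $G$ has both ends of the same color, then contracting it is a reduction. If some non-root vertex lies on none of the paths, then deleting it is a reduction. We may therefore assume that the colors alternate along each path, and that every non-root vertex is an interior vertex of some path.

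Let $X$ be the set of non-root vertices whose color is in~$B$, and let $X'$ be the corresponding set for~$A$. Exchanging $A$ and $B$ if necessary, we may assume $|X|\geq|X'|$. In particular $X\neq\emptyset$.

For each $a\in A$, define a multigraph $\Gamma_a$ with vertex set~$V_a$ and edge set~$X$ as follows. Let $x\in X$ have color~$b$. If $ab\in E(H)$ and $x$ lies on~$P_{ab}$, then the ends of~$x$ are its two neighbors on that path, which are distinct vertices of~$V_a$. Otherwise $x$ is a loop at~$r_a$. Let $M_a$ be the cycle matroid of~$\Gamma_a$.

Every $x\in X$ lies on some path, so $\rk(\{x\})\geq1$. Moreover
\[
\rk(X)\leq\sum_{a\in A}\big(|V_a|-1\big)=|X'|\leq|X| .
\]
Lemma~\ref{lem:bases} provides a non-empty set $Y\subseteq X$ and a partition $(Y_a)_{a\in A}$ of~$Y$ such that each $Y_a$ is a maximal forest of $\Gamma_a$ within~$Y$.

We let $\cP$ consist of the following sets:
\begin{itemize}
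\item for each $a\in A$ and each component $K$ of the forest $(V_a,Y_a)$, the set $V(K)\cup E(K)$, regarded as a set of vertices of~$G$ and given the color~$a$;
\item for each $b\in B$ and each $x\in V_b\setminus Y$, the set $\{x\}$, given the color~$b$.
\end{itemize}
These sets partition $V(G)$, because the sets $Y_a$ partition~$Y$. They are connected, because an element of $Y_a$ is not a loop of~$\Gamma_a$ and so is adjacent in~$G$ to both of its ends. There are fewer than $|V(G)|$ of them, because $Y\neq\emptyset$. Writing $\bar u$ for the member of $\cP$ that contains~$u$, we see that $\bar r_v$ has color~$v$ for every $v\in V(H)$.

It remains to connect $\bar r_a$ to $\bar r_b$ in the colors $a$ and~$b$, for each $ab\in E(H)$. List the vertices of $P_{ab}$ as
\[
r_a=u_0,\;x_1,\;u_1,\;x_2,\;\dots,\;u_{k-1},\;x_k=r_b
\]
where $u_i\in V_a$ and $x_i\in V_b$. Consider an index $1\leq i<k$. If $x_i\notin Y$, then $\bar u_{i-1},\bar x_i,\bar u_i$ is a walk in $G/\cP$ with colors $a,b,a$. If $x_i\in Y$, then $u_{i-1}$ and $u_i$ are the ends in~$\Gamma_a$ of an edge of~$Y$. They lie in the same component of $(V_a,Y_a)$, so $\bar u_{i-1}=\bar u_i$. Finally, $\bar u_{k-1}$ is adjacent to $\bar r_b=\{r_b\}$. Together these steps form the required walk.
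\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
By Proposition~\ref{prop:equivalence} we may work with a scheme coloring. We use induction on $|V(G)|$. If every vertex is a root, then $r_ur_v$ is an edge of $G$ for each $uv\in E(H)$, and the singletons $\{r_v\}$ form a rooted model. Otherwise take a reduction~$\cP$. By induction $G/\cP$ has a rooted model of~$H$, and its lift to $G$ is rooted at~$(r_v)$.
\end{proof}

\subsection{The sharp constant}
\label{subsec:main}

We now specialize to complete graphs.

\begin{corollary}[lower bound]
\label{cor:lower}
Let $t\geq2$. If $G$ contains a simple Duchet scheme for~$K_t$, and in particular if $G$ contains a $K_t$-scheme, then $h(G)\geq\lfloor t/2\rfloor+1$.
\end{corollary}

\begin{proof}
Let $k=\lfloor t/2\rfloor$ and keep only the roots and paths that belong to a subgraph $K_{k,k}$ of~$K_t$. They form a scheme, by Remark~\ref{rem:triangle-free}. Theorem~\ref{thm:bipartite} gives a model of $K_{k,k}$, with branch sets $S_1,\dots,S_k$ on one side and $T_1,\dots,T_k$ on the other. Then
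\[
S_1\cup T_1,\;\dots,\;S_{k-1}\cup T_{k-1},\;S_k,\;T_k
\]
is a model of~$K_{k+1}$.
\end{proof}

Together with Theorem~\ref{thm:upper}, this proves the result announced in the introduction.

\begin{theorem}[main theorem]
\label{thm:main}
For all sufficiently large~$t$, the least Hadwiger number $f(t)$ of a graph containing a $K_t$-scheme satisfies
\[
\Big\lfloor\frac t2\Big\rfloor+1\;\leq\;f(t)\;<\;\frac t2+\frac{130\,t}{\log t}.
\]
The same bounds hold with simple Duchet schemes in place of schemes.
\qed
\end{theorem}

\begin{remark}
By Corollary~\ref{cor:lower}, the conjecture of Duchet and Meyniel would imply $\chi(G)\leq2h(G)-1$. Theorem~\ref{thm:upper} shows that the factor~$2$ cannot be improved by an argument that uses only the existence of the scheme.
\end{remark}

\section{Further consequences}
\label{sec:consequences}

In this last section we apply the main theorem to minors that need not be complete (section~\ref{subsec:typical}) and to continuous maps of graphs (section~\ref{subsec:almost}). We then return to quasi-minors (section~\ref{subsec:quasi}).

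\subsection{Typical minors}
\label{subsec:typical}

Say that a graph $F$ is \emph{forced} at order~$t$ if it is a minor of every graph containing a $K_t$-scheme. All bipartite graphs on at most $t$ vertices are forced, by Theorem~\ref{thm:bipartite}. One might hope that a typical graph, having only half of the possible edges, is also forced well beyond $t/2$ vertices. This is not so.

\begin{corollary}
\label{cor:typical}
Let $t$ be sufficiently large.
\begin{enumerate}
\item If $m\leq\lfloor t/2\rfloor+1$, then every graph on $[m]$ is forced at order~$t$.
\item If $m\geq t/2+130\,t/\log t$, then the proportion of graphs on $[m]$ that are forced at order~$t$ is at most $2^{-t^{5/4}/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Corollary~\ref{cor:lower}.

For the second, we bound the proportion of graphs on $[m]$ that are minors of~$G_t$. We may assume $m\leq n=|V(G_t)|$. There are at most $(n+1)^n$ sequences $S_1,\dots,S_m$ of disjoint connected sets in~$G_t$. By Theorem~\ref{thm:upper}, each sequence has at least $t^{5/4}$ pairs that are not adjacent, so it is a model for a proportion at most $2^{-t^{5/4}}$ of the graphs on~$[m]$. The result follows because $n\log(n+1)=O(t\log^2t)$.
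\end{proof}

\subsection{Almost-embeddings}
\label{subsec:almost}

Regard graphs as one-dimensional simplicial complexes. A continuous map $\phi\colon K_t\to G$ is an \emph{almost-embedding} if disjoint closed simplices of~$K_t$ have disjoint images.

\begin{corollary}
\label{cor:almost}
The least Hadwiger number of a graph that admits an almost-embedding of~$K_t$ is $t/2+O(t/\log t)$.
\end{corollary}

\begin{proof}
Mapping each edge $ij$ onto the path $P_{ij}$ defines an almost-embedding $K_t\to G_t$. This gives the upper bound.

Conversely, let $\phi\colon K_t\to G$ be an almost-embedding. Subdividing edges of a simple graph does not change its Hadwiger number, so we may assume that the distinct points $r_i=\phi(i)$ are vertices of~$G$. The image of the edge $ij$ is path-connected and Hausdorff, so it contains an arc from $r_i$ to~$r_j$. Such an arc is a path in the graph~$G$. These paths satisfy conditions (1) and ($2'$), and Corollary~\ref{cor:lower} applies.
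\end{proof}

\subsection{Quasi-minors}
\label{subsec:quasi}

Bonamy, Heinrich, Legrand-Duchesne and Narboni~\cite{BHLN} ask for the analogous constant for quasi-$K_t$-minors, which they note lies between $1/2$ and~$2/3$. We have determined the constant for the larger class of schemes, but we have not answered their question. In the graph~$G_t$, two color classes induce a path together with isolated vertices, and a quasi-minor allows no isolated vertices.

The difference matters to our argument. Suppose that $V_i\cup V_j$ is connected, that both classes are independent sets, and that $S\subseteq V_i$ is not adjacent to $T\subseteq V_j$. Then every vertex of $S$ has a neighbor in $V_j\setminus T$. If $S$ is large and $V_j\setminus T$ is small, some vertex must have many neighbors in~$S$, and the proof of the doubling lemma breaks down.

For schemes themselves, the remaining question is the size of the second-order term. Does $f(t)-t/2$ tend to infinity, and if so, does it have order $t/\log t$?

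\end{document}
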